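\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\def\R{\mathbb R}
\def\dv{\mathrm{div}}
\def\tr{\mathrm{tr}}
\def\II{\mathrm{II}}
\def\ep{\varepsilon}

\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Penrose inequality with angular momentum]{A Penrose inequality with angular momentum on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Penrose inequality with angular momentum for maximal asymptotically hyperbolic initial data with a Killing field. For toroidal infinity it is sharp for every area and every angular momentum, with equality for rotating black strings. For spherical infinity it contains both the hyperbolic Penrose inequality and the bound $E\geq|J|$, but it does not reach the Kerr--Anti--de Sitter value. The proof shortens the orbits of the Killing field by a factor which solves a penalized obstacle problem. We also prove the sharp inequality between area and angular momentum for stable axisymmetric horizons with negative cosmological constant.
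\end{abstract}

\maketitle

\section{Introduction}

Wang \cite{wang} conjectured a Penrose inequality for asymptotically hyperbolic $3$-manifolds, and Neves \cite{neves} showed that the method of Huisken and Ilmanen \cite{HI} does not prove it. Recent preprints of OpenAI \cite{O1,O2} prove, by other means, the hyperbolic Penrose inequality for spherical infinity, with the Anti--de Sitter--Schwarzschild metric as model. Another \cite{O3} proves the inequality with angular momentum in the asymptotically flat case. For other topologies at infinity, Lee and Neves \cite{LN} treated nonpositive mass, and Alaee, Hung, and Khuri \cite{AHK} obtained a Penrose-type bound for tori.

With a negative cosmological constant, none of these results detects rotation. Penrose's heuristic argument predicts the following (see \cite{CK} for the extremal case).

\begin{conj}
Consider asymptotically hyperbolic vacuum initial data with a Killing field and a connected outermost horizon. The energy is at least that of the stationary black hole with the same conformal infinity, horizon area, and angular momentum.
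\end{conj}

We prove this for maximal data with toroidal infinity, a Killing field without zeros, and a minimal horizon. Matter is allowed, and it may carry angular momentum. For spherical infinity we prove a weaker inequality of the same form, and the conjecture remains open.

\subsection{Notation and Definitions}

All manifolds are smooth, connected, and orientable. We write $D$ for the connection, $R$ for the scalar curvature, and
$$q:=(R+6)/2.$$
A surface $\Sigma$ has area $|\Sigma|$, second fundamental form $\II$, mean curvature $H$, and Gaussian curvature $K$. Its unit normal $\nu$ points toward infinity. In particular, on $\partial M$ it points into $M$.

Let $(S,g_0)$ be either the unit sphere, in which case $\kappa=1$, or a flat torus of area $4\pi$, in which case $\kappa=0$. Let $\eta_0$ be a Killing field of $g_0$ with $\max|\eta_0|=1$. Set
$$b=\frac{dr^2}{V^2}+r^2g_0,\qquad V=\sqrt{r^2+\kappa},\qquad S_\rho=\{r=\rho\}.$$

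\begin{defi}\label{ah}
A $3$-manifold $(M,g)$ with nonempty compact boundary is {\em asymptotically hyperbolic} if the complement of a compact set is diffeomorphic to $(r_1,\infty)\times S$ and, for some $0<\alpha<1$, the tensor $r^3(g-b)$ is uniformly bounded in $C^{2,\alpha}$ on unit balls of $b$.

It is {\em symmetric} if it has a Killing field $\eta$ which is tangent to $\partial M$ and equals $\eta_0$ on the end. When $\kappa=0$ we also require that $\eta$ have no zeros. We set $f=|\eta|$, and we call {\em invariant} whatever is preserved by the flow of $\eta$.
\end{defi}

When $R\geq-6$, the {\em energy} is
\begin{equation}\label{energy}
E=\frac{1}{8\pi}\lim_{\rho\to\infty}\rho^3\int_S\left(\frac{2V}{\rho}-H(S_\rho)\right)d\mu_0.
\end{equation}
This is the time component of the mass of \cite{wang,CH}. Indeed, with $e=g-b$, the mass integrand of \cite{CH} is
$$U=V(\dv\, e-d\,\tr\, e)+(\tr\, e)\,dV-e(DV,\cdot).$$
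Up to a tangential divergence, $U(\nu)=2V(2V/r-H)+O(r^{-4})$. Moreover $\dv\, U=2Vq+O(r^{-5})$. The flux of $U$ is bounded and $q\geq0$, so $Vq$ is integrable and the limit exists.

The {\em enclosing area} $A$ is the infimum of the areas of closed surfaces which separate $\partial M$ from infinity. By the coarea formula,
\begin{equation}\label{area}
A=\inf\left\{\int_M|D\varphi|\;:\;\varphi\mbox{ Lipschitz with compact support, }\varphi=1\mbox{ on }\partial M\right\}.
\end{equation}
Integrating along a tube of curves from $\partial M$ to infinity shows that $A>0$. If $\partial M$ is outer minimizing, then $A=|\partial M|$. The static black hole of area $A$ has energy
$$m(A)=\frac{\kappa}{2}\left(\frac{A}{4\pi}\right)^{1/2}+\frac12\left(\frac{A}{4\pi}\right)^{3/2}.$$

\begin{defi}\label{data}
{\em Maximal symmetric data} $(M,g,k)$ consist of a symmetric asymptotically hyperbolic manifold and an invariant symmetric $2$-tensor $k$ with $\tr\,k=0$ which satisfy the dominant energy condition
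$$R+6-|k|^2\geq2|\dv\, k|.$$
The {\em angular momentum} is
$$J=\frac1{8\pi}\lim_{\rho\to\infty}\int_{S_\rho}k(\eta,\nu)\,d\mu.$$
\end{defi}

Let $Z$ be the part orthogonal to $\eta$ of the vector field dual to $k(\eta,\cdot)$, with $Z=0$ where $\eta=0$. The part along $\eta$ is divergence free and tangent to $S_\rho$. Hence $\dv\, Z=(\dv\, k)(\eta)$, and $8\pi J$ is the flux of $Z$ at infinity. Since $|k|^2\geq2|Z|^2/f^2$, the energy condition gives
\begin{equation}\label{dec}
fq\geq\frac{|Z|^2}{f}+|\dv\, Z|.
\end{equation}
In particular $J$ exists and $|Z|\leq f\sqrt q=O(r^{-1/2})$. Nothing else about $k$ is used in the proof of the main theorem.

\subsection{Statement of the main results}

\begin{thm}\label{main}
Let $(M,g,k)$ be maximal symmetric data with $H(\partial M)\leq0$. Then
\begin{equation}\label{ineq}
E\geq v|J|+m\left(\sqrt{1-v^2}\,A\right)\quad\mbox{for every }0\leq v\leq1.
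\end{equation}
If $\kappa=0$, then for every $A>0$ and $J\in\R$ there are vacuum data, given by a slice of a rotating black string, for which equality holds for some $v$.
\end{thm}

The boundary may be disconnected, and no assumption is made on the topology of $M$. Write $s=A/(4\pi)$. When $\kappa=0$, the best choice of $v$ in \eqref{ineq} gives
$$E\geq\frac{2+v^2}{4(1-v^2)^{1/4}}\,s^{3/2},\qquad\mbox{where}\qquad|J|=\frac{3v}{4(1-v^2)^{1/4}}\,s^{3/2}.$$
The right-hand side is the energy of the rotating black string of Lemos \cite{lemos} with area $A$ and angular momentum $J$. Thus the conjecture holds at every speed of rotation.

When $\kappa=1$, the case $v=0$ is the Penrose inequality, and the case $v=1$ is the bound $E\geq|J|$ (see \cite{CMT}). As soon as $J\neq0$, inequality \eqref{ineq} strictly improves both. It is, however, weaker than the conjecture, which by \cite{CCK} reads
\begin{equation}\label{kerr}
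E^2\geq m(A)^2+(1+s^{-1})J^2.
\end{equation}
For small $J$, the excess of $E$ over $m(A)$ is to leading order $s^{-3/2}J^2$ in \eqref{kerr} and $2s^{-1/2}(1+3s)^{-1}J^2$ in \eqref{ineq}. The spherical case of Theorem \ref{main} uses the time-symmetric theorem of the preprint \cite{O1}. The toroidal case does not.

The right-hand side of \eqref{kerr} comes from a subextremal or extremal Kerr--Anti--de Sitter black hole exactly when its derivative in $s$ is nonnegative. Our second result is that stable axisymmetric horizons always lie in this range. It needs neither maximality nor asymptotic conditions. Stability is recalled in Section \ref{local}.

\begin{thm}\label{aj}
Let $\Sigma$ be a stable axisymmetric marginally outer trapped sphere in axisymmetric initial data which satisfy the dominant energy condition with cosmological constant $-3$. Set $s=|\Sigma|/(4\pi)$ and $J_\Sigma=\frac1{8\pi}\int_\Sigma k(\eta,\nu)\,d\mu$, where $\eta$ has period $2\pi$. Then
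$$4J_\Sigma^2\leq s^2(1+s)(1+3s).$$
Equality holds for extreme Kerr--Anti--de Sitter horizons.
\end{thm}

The corresponding sharp inequality is due to Dain and Reiris \cite{DR} and to Jaramillo, Reiris, and Dain \cite{JRD} for vanishing cosmological constant, and to Gabach Cl\'ement, Reiris, and Simon \cite{GRS} for positive cosmological constant.

The idea behind Theorem \ref{main} is to use the scalar curvature supplied by \eqref{dec} to shorten the orbits of $\eta$. If they are shortened by a factor no smaller than $\sqrt{1-v^2}$, the enclosing area drops by at most that factor. We show that this can be done while keeping $R\geq-6$ and lowering the energy by $v|J|$, up to an arbitrarily small error. The time-symmetric inequality then applies. On a rotating black string this operation produces exactly the static one, which is why the result is sharp.

Changing the length of a circle fiber by the solution of a linear equation is a device of Gromov and Lawson \cite{GL}. Deformations which reduce inequalities for initial data to time-symmetric ones appear in \cite{BK,CK}, and penalized deformations which protect the enclosing area appear in \cite{O1}. We double across the horizon as in \cite{bray2}. The new points are the obstacle problem for the length of the orbits and the flux estimate in Lemma \ref{flux}.

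Section \ref{proof} proves Theorem \ref{main} from three statements, which are established in Sections \ref{double}, \ref{shorten}, and \ref{static}. Section \ref{local} proves Theorem \ref{aj}.

\section{Proof of the main theorem}\label{proof}

We extend $r$ to a smooth positive invariant function on $M$. The following notion does not depend on the extension.

\begin{defi}\label{prep}
Let $\ep>0$. A symmetric asymptotically hyperbolic manifold together with a piecewise Lipschitz vector field $Z$ is {\em $\ep$-prepared} if:
\begin{itemize}
\item[(i)] $q\geq cr^{-4}$ for some $c>0$;
\item[(ii)] $H\leq-3/2$ and $|Z|\leq\ep f$ on $\partial M$;
\item[(iii)] $|Z|=O(r^{-1/2})$, the distribution $\dv\, Z$ is an integrable function, and
$$\int_M\left(\frac{|Z|^2}{f}+|\dv\, Z|-fq\right)_+\leq\ep.$$
\end{itemize}
Its angular momentum $J$ is the flux of $Z$ at infinity divided by $8\pi$.
\end{defi}

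\begin{prop}\label{extension}
Let $(M,g,k)$ be as in Theorem \ref{main}. For every $\ep>0$ there is an $\ep$-prepared manifold with the same $(S,g_0)$ and the same $J$, with energy at most $E+\ep$, and with enclosing area at least $(1-\ep)A$.
\end{prop}

\begin{prop}\label{deform}
Let $0<v<1$, $\lambda=\sqrt{1-v^2}$, and $0<\ep<1-\lambda$. Let $(M,g,Z)$ be $\ep$-prepared. There is a symmetric asymptotically hyperbolic metric $\bar g$ on $M$ with $R(\bar g)\geq-6$ and $H(\partial M)<0$ such that
$$A(\bar g)\geq\lambda A(g)\quad\mbox{and}\quad E(\bar g)\leq E(g)-\frac{1-(\lambda+\ep)^2}{v}\,|J|+\frac{\ep}{v}.$$
\end{prop}

\begin{thm}\label{ts}
Let $(M,g)$ be asymptotically hyperbolic with $R\geq-6$ and $H(\partial M)\leq0$. If $\kappa=0$, assume also that it is symmetric. Then $E\geq m(A)$.
\end{thm}

For $\kappa=1$, Theorem \ref{ts} is a special case of the time-symmetric time-component inequality in \cite[Section 1]{O1}. That result assumes $R\geq-6$, $H(\partial M)\leq0$, decay of $g-b$ in $C^{2,\alpha}$ of some order $\tau\in(3/2,3)$, integrability of $V(R+6)$, and finiteness of the four mass fluxes. We saw that $V(R+6)$ is integrable. This also gives the four fluxes, because the other static potentials are bounded by $V$. For $\kappa=0$ we give a proof in Section \ref{static}.

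\begin{proof}[Proof of inequality \eqref{ineq}]
By continuity we may assume $0<v<1$. Apply Proposition \ref{extension}, then Proposition \ref{deform}, and then Theorem \ref{ts} to $\bar g$. This gives
$$m\big(\lambda(1-\ep)A\big)\leq E+\ep-\frac{1-(\lambda+\ep)^2}{v}\,|J|+\frac\ep v.$$
Let $\ep\to0$ and use $1-\lambda^2=v^2$.
\end{proof}

\subsection{Rotating black strings}

We now check the last assertion of Theorem \ref{main}. Let $\kappa=0$ and write $g_0=dy^2+dz^2$ with $\eta_0=\partial_z$. For $r_0>0$ and $0\leq v<1$ set
$$\gamma=(1-v^2)^{-1/2},\qquad F=r^2-\frac{r_0^3}{r},\qquad X=r^2+\frac{\gamma^2v^2r_0^3}{r}.$$
The spacetime
$$-F\gamma^2(dt-v\,dz)^2+\frac{dr^2}{F}+r^2dy^2+r^2\gamma^2(dz-v\,dt)^2$$
is locally isometric to the static toroidal black hole, so it is vacuum with cosmological constant $-3$. On $\{t=0,\ r\geq r_0\}$ it induces
$$g=\frac{dr^2}{F}+r^2dy^2+Xdz^2,\qquad k=\pm\frac{3\gamma^2vr_0^3}{2r\sqrt X}\,(\nu^\flat\otimes dz+dz\otimes\nu^\flat),$$
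where the sign depends on the time orientation. These are maximal symmetric data. The tori $S_r$ have
$$H=\sqrt F\left(\frac1r+\frac{X'}{2X}\right)=2-\left(1+\frac32\gamma^2v^2\right)\frac{r_0^3}{r^3}+O(r^{-6}).$$
This vanishes at $r_0$ and is positive beyond it, so the boundary is minimal and outer minimizing. Therefore
$$A=4\pi\gamma r_0^2,\qquad|J|=\frac34\gamma^2v\,r_0^3,\qquad E=\frac{r_0^3}{2}\left(1+\frac32\gamma^2v^2\right),$$
and
$$E-v|J|=\frac{r_0^3}{2}=m(A/\gamma).$$
Finally, $|J|s^{-3/2}=\frac34\gamma^{1/2}v$ takes every value in $[0,\infty)$, so every pair $(A,J)$ occurs.

\section{Extending the data behind the horizon}\label{double}

In Section \ref{shorten} we need all of the angular momentum to cross the level sets of the shortening factor. On the original manifold these level sets could end on the horizon. We remove this difficulty by moving the boundary far behind it.

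\begin{proof}[Proof of Proposition \ref{extension}]
Double $M$ across $\partial M$, and cut off the end of the second copy at $S_\rho$. Call the result $M'$ and its metric $g$. The Killing field extends by reflection. Extend $Z$ by pulling back the $2$-form $\zeta=\iota_Z\,d\mathrm{vol}$ under the map which folds $M'$ onto $M$. The normal component of $Z$ is then continuous across the seam. Hence $\dv\, Z$ has no singular part, and \eqref{dec} holds on both sides.

As $\rho\to\infty$, on $\partial M'$ we have $H\to-2$ and $|Z|/f\leq\sqrt q\to0$. Fix $\rho$ so that $H\leq-7/4$ and $|Z|\leq\ep f$ there.

Let $\varphi$ be a competitor in \eqref{area} for $M'$, extended by $1$ to the rest of the second copy. Denote by $\bar x$ the mirror image of $x\in M$. Then
$$x\mapsto\varphi(x)+1-\varphi(\bar x)$$
is a competitor for $M$, and the integral of the norm of its gradient is at most $\int_{M'}|D\varphi|$. So the enclosing area of $M'$ is at least $A$.

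Because $H(\partial M)\leq0$, the corner along the seam satisfies the hypothesis of Miao \cite[Proposition 3.1]{miao}. We obtain smooth metrics $g_\delta$ which equal $g$ outside the $\delta$-neighborhood of the seam, converge uniformly to $g$, and have scalar curvature $R_\delta$ bounded below independently of $\delta$. They are invariant, since they are obtained by mollifying in the normal direction.

Choose smooth invariant functions $\sigma_\delta\geq(R_\delta+6)_-$ which are uniformly bounded and supported in the $2\delta$-neighborhood of the seam. Let $\psi\in H^1$ solve
$$-\Delta_{g_\delta}\psi+3\psi=\sigma_\delta+\delta r^{-4},\qquad\partial_\nu\psi=0\ \mbox{ on }\partial M'.$$
The solution is unique, hence invariant, and it is nonnegative. The right-hand side tends to zero in $L^2$, and the metrics are uniformly equivalent. So the De Giorgi--Moser estimate shows that $\psi$ vanishes at infinity and that $\sup\psi\to0$ as $\delta\to0$. On the end,
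$$(-\Delta+3)(r^{-3}-r^{-4})=5r^{-4}+O(r^{-5}).$$
The maximum principle and Schauder estimates now show that $r^3\psi\to0$ in $C^{2,\alpha}$, uniformly on the end, as $\delta\to0$.

Set $\phi=1+\psi$ and $g'=\phi^4g_\delta$. For small $\delta$,
\begin{align*}
\phi^5(R(g')+6)&=\phi(R_\delta+6)+8\sigma_\delta+8\delta r^{-4}+6(\phi^5-5\phi+4)\\
&\geq\phi(R_\delta+6)_++8\delta r^{-4}.
\end{align*}
This gives (i) in Definition \ref{prep}.

Define $Z'$ by $\iota_{Z'}d\mathrm{vol}_{g'}=\zeta$, so that $J$ is unchanged. Consider the three measures
$$\frac{|Z|^2}{f}\,d\mathrm{vol},\qquad|\dv\, Z|\,d\mathrm{vol},\qquad fq\,d\mathrm{vol}.$$
Away from the $\delta$-neighborhood of the seam, the conformal change multiplies the first by $\phi^{-4}$, preserves the second, and multiplies the third by at least $\phi^4$. Thus \eqref{dec} still holds there. Inside that neighborhood, whose volume tends to zero, the first two measures have bounded density. This gives (iii) for small $\delta$.

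On $\partial M'$ the mean curvature is multiplied by $\phi^{-2}$ and $|Z|/f$ by $\phi^{-6}$, which gives (ii). Finally, the energy of $g'$ tends to $E$ by \eqref{energy}, and the ratio of $g'$ to $g$ tends uniformly to one, which controls the enclosing area.
\end{proof}

\section{Shortening the orbits of the Killing field}\label{shorten}

In this section we prove Proposition \ref{deform}. Where $f>0$, set
$$Lu=f^{-1}\dv(fDu).$$
Since $D_\eta\eta=-fDf$, an invariant function satisfies
\begin{equation}\label{hess}
Lu=\Delta u+f^{-2}D^2u(\eta,\eta).
\end{equation}

\begin{lemm}\label{curv}
Let $u$ be a smooth invariant function with $\lambda\leq u\leq1$ which equals $1$ near the zeros of $\eta$. Set
$$g_u=g+(u^2-1)f^{-2}\eta^\flat\otimes\eta^\flat.$$
Then $R(g_u)+6\geq2(q-Lu/u)$ and $A(g_u)\geq\lambda A(g)$. The mean curvature of an invariant surface with respect to $g_u$ is $H+\partial_\nu\log u$.
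\end{lemm}

\begin{proof}
Away from the zeros of $\eta$ we can write locally $g=\check g+f^2\theta^2$, where $\check g$ is the metric on the space of orbits and $\theta=f^{-2}\eta^\flat$. Then
$$R(g)=R(\check g)-2\frac{\check\Delta f}{f}-\frac12f^2|d\theta|^2.$$
The metric $g_u$ is obtained by replacing $f$ with $uf$. This does not decrease the last term, and
$$\frac{\check\Delta(uf)}{uf}=\frac{\check\Delta f}{f}+\frac{Lu}{u}.$$
The curvature inequality follows.

The area element of an invariant surface is multiplied by $u$ and its normal is unchanged, which gives the mean curvature. Finally, $g_u\leq g$ and $d\mathrm{vol}_{g_u}=u\,d\mathrm{vol}$, so \eqref{area} gives the bound on the enclosing area.
\end{proof}

We look for $u$ with $Lu\leq qu$ and with as much flux at infinity as possible. We first solve an equation in which the weight $f$ is regularized. We then modify the solution so that it equals $1$ near the zeros of $\eta$.

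\subsection{A penalized obstacle problem}

Set $\lambda_1=\lambda+\ep<1$. Choose a smooth nondecreasing function $\beta$ with
$$\beta(t)=0\ \mbox{ for }t\leq\lambda,\qquad\beta(t)=t\ \mbox{ for }t\geq\lambda_1,\qquad0\leq\beta(t)\leq t\ \mbox{ for }t\geq0.$$
Let $q_1=\chi q$, where $\chi$ is a smooth invariant function with compact support and $0\leq\chi<1$, chosen so that $\int_Mf(q-q_1)\leq\ep$. By Definition \ref{prep},
\begin{equation}\label{slack}
q-q_1\geq c_1r^{-4}\quad\mbox{and}\quad fq_1\geq\frac{|Z|^2}{f}+|\dv\, Z|-\mathcal R,
\end{equation}
where $c_1>0$, $\mathcal R\geq0$, and $\int_M\mathcal R\leq2\ep$.

Set
$$G=r^{-5/2}f^{-1/2}.$$
On $\partial M$, the quantity $\partial_\nu\log f=f^{-2}\II(\eta,\eta)$ is bounded. We can therefore fix the extension of $r$ so that
\begin{equation}\label{rbdry}
\partial_\nu r\geq0\quad\mbox{and}\quad\partial_\nu G\leq0\quad\mbox{on }\partial M.
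\end{equation}

Let $0<\tau<1$, to be chosen later. Let $\Theta$ be a smooth convex function on $[0,\infty)$ which is constant near $0$ and satisfies $\Theta(t)=t$ for $t\geq\tau$. Then $\Theta(t)\geq t$, $0\leq t\Theta'\leq\Theta$, and $0<\Theta\leq1$ on $[0,1]$. The function
$$\tilde f=r\,\Theta(f/r)$$
is smooth and positive. It satisfies $\tilde f\geq f$, with equality where $f\geq\tau r$.

\begin{lemm}\label{exist}
There is a smooth invariant solution $w$ of
\begin{equation}\label{pde}
\dv(\tilde fDw)=fq_1\beta(w)\ \mbox{ in }M,\qquad\partial_\nu w=w-\lambda\ \mbox{ on }\partial M,
\end{equation}
with $\lambda\leq w\leq1$ and $1-w\leq C_0r^{-3}$, where $C_0$ does not depend on $\tau$. The function $r^3(1-w)$ is uniformly bounded in $C^{2,\alpha}$ on unit balls.
\end{lemm}

\begin{proof}
On the compact region inside $S_\rho$, with $w=1$ on $S_\rho$, problem \eqref{pde} is the Euler--Lagrange equation of a strictly convex coercive functional. It has a unique solution, which is therefore invariant. The constants $\lambda$ and $1$ are a subsolution and a supersolution, so $\lambda\leq w\leq1$.

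The vector $D\log\tilde f$ is a convex combination of $D\log f$ and $D\log r$. Using \eqref{hess}, we find that the operator $\tilde L=\tilde f^{-1}\dv(\tilde fD\,\cdot\,)$ satisfies
\begin{equation}\label{radial}
\tilde Lr^{-j}=j(j-3)r^{-j}+O(r^{-j-2})
\end{equation}
for each fixed $j$, uniformly in $\tau$. The same formula holds for $L$. Hence $\tilde L(r^{-3}-r^{-4})<0$ outside a compact set which does not depend on $\tau$ and contains the support of $q_1$. The maximum principle gives $1-w\leq C_0r^{-3}$, uniformly in $\rho$ and $\tau$.

For fixed $\tau$, the coefficients of $\tilde L$ are uniformly bounded in $C^{\alpha}$ on unit balls. We conclude by Schauder estimates, letting $\rho\to\infty$.
\end{proof}

Since $q_1$ has compact support, the flux
$$\mathcal F=\int_{S_\rho}\tilde f\,\partial_\nu w\,d\mu$$
does not depend on $\rho$ when $\rho$ is large. The next estimate determines the coefficient of $|J|$ in \eqref{ineq}.

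\begin{lemm}\label{flux}
We have $v\mathcal F\geq8\pi(1-\lambda_1^2)|J|-2\ep$.
\end{lemm}

\begin{proof}
Consider the Lipschitz functions
$$N=\big(\max\{w,\lambda_1\}^2-\lambda^2\big)^{1/2}\quad\mbox{and}\quad\omega=(w^2-\lambda_1^2)_+.$$
They satisfy $\omega\leq N^2$ and $N\leq1$. We claim that, almost everywhere,
\begin{equation}\label{key}
\dv(N\tilde fDw)\geq|\dv(\omega Z)|-\mathcal R.
\end{equation}

On $\{w\leq\lambda_1\}$ the functions $\omega$, $D\omega$, and $DN$ vanish almost everywhere, and the left-hand side equals $Nfq_1\beta(w)\geq0$. On $\{w>\lambda_1\}$ we have $\beta(w)=w$, $N\leq w$, and $N\,DN=w\,Dw$. So \eqref{slack} gives
\begin{align*}
\dv(N\tilde fDw)&\geq\frac wN f|Dw|^2+Nw\,\frac{|Z|^2}{f}+Nw\,|\dv\, Z|-\mathcal R\\
&\geq2w|Dw||Z|+\omega\,|\dv\, Z|-\mathcal R.
\end{align*}
Since $D\omega=2w\,Dw$ on this set, \eqref{key} follows.

Integrating \eqref{key} over the region inside $S_\rho$ yields
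$$\int_{S_\rho}N\tilde f\,\partial_\nu w\geq\left|\int_{S_\rho}\omega\langle Z,\nu\rangle\right|+\int_{\partial M}\big(N\tilde f(w-\lambda)-\omega|Z|\big)-2\ep.$$
The integrand on $\partial M$ is nonnegative. Indeed, where $\omega>0$ we have $w-\lambda>\ep$, and so
$$\omega|Z|\leq N\ep f\leq N\tilde f(w-\lambda).$$
At infinity $N=v+O(r^{-3})$ and $\omega=1-\lambda_1^2+O(r^{-3})$. Also $\tilde f\,\partial_\nu w=O(r^{-2})$ and $|Z|=O(r^{-1/2})$. The lemma follows on letting $\rho\to\infty$.
\end{proof}

\subsection{The modification near the axis}

\begin{lemm}\label{G}
There is a constant $C$ such that $LG\leq Cr^{-4}$ and $|Lr^{-3}|\leq Cr^{-4}$ wherever $f>0$.
\end{lemm}

\begin{proof}
The second bound follows from \eqref{hess} and \eqref{radial}. For the first, direct computation gives
$$\frac{LG}{G}=\frac{\Delta r^{-5/2}}{r^{-5/2}}+\frac{3|Df|^2-\Delta f^2}{4f^2}.$$
The zeros of $\eta$ form geodesics. Near each of them $f^2=a^2d^2+O(d^3)$, where $d$ is the distance to the geodesic and $a>0$. The numerator of the last fraction tends to $-a^2$ there. Hence $LG$ is bounded above on compact subsets of $M$.

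For the metric $b$ we have $|Df|^2=\kappa+f^2$ and $\Delta f^2=4\kappa+8f^2$. For $g$, these identities hold with error $O(r^{-3})(1+f^2)$. The first fraction above equals $5/4+O(r^{-2})$. Thus, on the end,
$$\frac{LG}{G}=\frac{-\kappa+O(r^{-3})}{4f^2}+O(r^{-2}).$$
If $\kappa=0$, then $f$ is comparable to $r$ and $LG=O(r^{-5})$. If $\kappa=1$ and $r$ is large, the right-hand side is negative unless $f\geq cr$ for a fixed $c>0$. In that region we again have $LG=O(r^{-5})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
Let $\delta>0$ be small and take $\tau=\frac12(\delta/C_0)^2$. Let $\Gamma$ be a smooth convex function with $\Gamma(t)=0$ for $t\leq0$ and $\Gamma(t)=t-\delta$ for $t\geq2\delta$. Then
$$0\leq\Gamma'\leq1,\qquad t-\delta\leq\Gamma(t)\leq t_+,\qquad0\leq t\Gamma'(t)-\Gamma(t)\leq\delta.$$
Define
$$y=r^3(1-w-\delta G)\quad\mbox{and}\quad u=1-r^{-3}\Gamma(y),$$
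with $u=1$ on the zeros of $\eta$.

We have $\lambda\leq w\leq u\leq1$. If $y>0$, then $\delta(r/f)^{1/2}<C_0$, that is, $f>2\tau r$. So $u=1$ on $\{f\leq2\tau r\}$, and $\tilde f=f$ near the closure of $\{y>0\}$. Together with Lemma \ref{exist}, this shows that $\bar g=g_u$ is smooth, symmetric, and asymptotically hyperbolic. By Lemma \ref{curv}, $A(\bar g)\geq\lambda A(g)$.

We next check the scalar curvature. On $\{y>0\}$ we have $0\leq Lw\leq q_1w$. Hence Lemma \ref{G} gives
\begin{align*}
Lu&=\Gamma'(Lw+\delta LG)+(y\Gamma'-\Gamma)Lr^{-3}-r^{-3}\Gamma''|Dy|^2\\
&\leq q_1u+2C\delta r^{-4}.
\end{align*}
Neither $C$ nor $c_1$ depends on $\delta$. If $2C\delta\leq\lambda c_1$, then \eqref{slack} gives $Lu\leq qu$. On $\{y\leq0\}$ all derivatives of $u$ vanish, and the same inequality holds. Lemma \ref{curv} now gives $R(\bar g)\geq-6$.

On $\partial M$, \eqref{rbdry} and \eqref{pde} give
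$$\partial_\nu u=\Gamma'(\partial_\nu w+\delta\,\partial_\nu G)+(y\Gamma'-\Gamma)\,\partial_\nu r^{-3}\leq w-\lambda\leq u.$$
So the mean curvature of $\partial M$ with respect to $\bar g$ is at most $-1/2$.

It remains to compute the energy. By \eqref{energy} and Lemma \ref{curv},
$$8\pi\big(E(g)-E(\bar g)\big)=\lim_{r\to\infty}r^4\int_S\partial_ru\,d\mu_0.$$
Similarly,
$$\mathcal F=\lim_{r\to\infty}r^4\int_S\Theta(|\eta_0|)\,\partial_rw\,d\mu_0.$$
Integrating from $r$ to infinity, we obtain
\begin{align*}
8\pi\big(E(g)-E(\bar g)\big)&=\lim_{r\to\infty}3r^3\int_S(1-u)\,d\mu_0,\\
\mathcal F&=\lim_{r\to\infty}3r^3\int_S\Theta(|\eta_0|)(1-w)\,d\mu_0.
\end{align*}
Now $\Theta(|\eta_0|)\leq1$, $1-w\geq0$, and
$$r^3(1-u)\geq r^3(1-w)-\delta(r/f)^{1/2}-\delta.$$
Therefore
$$8\pi\big(E(g)-E(\bar g)\big)\geq\mathcal F-3\delta\int_S\big(1+|\eta_0|^{-1/2}\big)d\mu_0.$$
The last integral is finite. Choose $\delta$ so that the last term is at most $\ep$ in absolute value, and apply Lemma \ref{flux}.
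\end{proof}

\section{The time-symmetric inequality for toroidal infinity}\label{static}

Here we prove Theorem \ref{ts} for $\kappa=0$. The argument is Bray's comparison of isoperimetric profiles \cite{bray1}, applied to the surfaces of prescribed mean curvature used by Gromov \cite{gromov}. Their mean curvature is constant, which avoids the loss of roundness found in \cite{neves}. The Killing field rules out spherical components.

\begin{lemm}\label{barrier}
For large $\rho$ there are invariant tori $\Sigma_\rho$, enclosing $\partial M$, with
$$|\Sigma_\rho|=(4\pi+o(1))\rho^2\quad\mbox{and}\quad H(\Sigma_\rho)=2-(2E+o(1))\rho^{-3}.$$
\end{lemm}

\begin{proof}
Let $H_\rho$ be the mean curvature of $S_\rho$ and $\bar H_\rho$ its average with respect to $g_0$. By \eqref{energy}, $\bar H_\rho=2-(2E+o(1))\rho^{-3}$.

The function $\rho^3(H_\rho-\bar H_\rho)$ on $(S,g_0)$ is bounded and has gradient $O(\rho)$, so its $C^{1/2}$ norm is $O(\rho^{1/2})$. Let $\psi$ be the solution with zero average of
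$$\Delta_0\psi=\rho^3(H_\rho-\bar H_\rho).$$
It is invariant, with $\|\psi\|_{C^1}=O(1)$ and $\|\psi\|_{C^2}=O(\rho^{1/2})$.

Let $\Sigma_\rho$ be the graph $1/r=\xi$, where $\xi=\rho^{-1}-\rho^{-2}\psi$. With $W=(1+|\nabla_0\xi|^2)^{1/2}$, its mean curvature with respect to $b$ is
$$\frac2W+\xi\,\dv_0\left(\frac{\nabla_0\xi}{W}\right)=2-\rho^{-3}\Delta_0\psi+O(\rho^{-7/2}).$$
The graph is $O(\rho^{-1})$-close to $S_\rho$ in $C^2$ on unit balls. So passing from $b$ to $g$ changes its mean curvature by $H_\rho-2+O(\rho^{-4})$. Hence $H(\Sigma_\rho)=\bar H_\rho+O(\rho^{-7/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ts} for $\kappa=0$]
Fix a large $\rho$ and set $h_*=\min\{2,\min H(\Sigma_\rho)\}$. For $0<h<h_*$, minimize
$$|\Sigma|-h\,\mathrm{vol}(\Omega)$$
among regions $\Omega$ of finite perimeter inside $\Sigma_\rho$ with $\partial\Omega=\partial M\cup\Sigma$, where $\Sigma$ separates $\partial M$ from $\Sigma_\rho$. Denote the minimum by $P(h)$.

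Since $H(\partial M)<h<H(\Sigma_\rho)$, both boundaries are strict barriers. So minimizers exist, and their boundaries $\Sigma$ are smooth interior surfaces with $H=h$ (see \cite[Section 5]{gromov}). The union of two minimizers is a minimizer. Hence the minimizer of largest volume is unique, and therefore invariant. Denote its boundary by $\Sigma^h$, the area of $\Sigma^h$ by $a(h)$, and the enclosed volume by $\mathcal V(h)$. Every component of $\Sigma^h$ carries the nowhere vanishing tangent field $\eta$, and thus $\int_{\Sigma^h}K=0$.

Comparison with the whole region gives $A\leq a(h)\leq|\Sigma_\rho|$. Comparing the minimizers for $h<h'$ with each other gives
\begin{equation}\label{mono}
\mathcal V(h')\geq\mathcal V(h)\quad\mbox{and}\quad a(h')-a(h)\geq h\big(\mathcal V(h')-\mathcal V(h)\big).
\end{equation}
Also, $P$ is concave, and $P'=-\mathcal V$ almost everywhere.

Move $\Sigma^h$ a signed distance $t$ along its normal. At $t=0$ the functional has vanishing first derivative. By the Gauss equation, its second derivative is
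$$-\int_{\Sigma^h}\big(|\II|^2+Rc(\nu,\nu)\big)=\int_{\Sigma^h}\left(K-\frac{R+H^2+|\II|^2}{2}\right)\leq B,$$
where $B:=\frac34(4-h^2)\,a(h)>0$. Use the surface with $t=\sigma a(h)/B$ as a competitor for the parameter $h+\sigma$. This gives
$$P(h+\sigma)\leq P(h)-\sigma\mathcal V(h)-\frac{a(h)^2}{2B}\,\sigma^2+o(\sigma^2).$$
So $\mathcal V'\geq a^2/B$ wherever $\mathcal V$ is differentiable. By \eqref{mono},
$$\frac{a'(h)}{a(h)}\geq\frac{4h}{3(4-h^2)}\quad\mbox{for almost every }h.$$

Because $a$ is nondecreasing, we can integrate this inequality from $0$ to $h$. We obtain
$$A^{3/2}\leq\left(1-\frac{h^2}{4}\right)a(h)^{3/2}\leq(2-h)\,|\Sigma_\rho|^{3/2}.$$
Let $h\to h_*$. Since $A>0$ we must have $h_*<2$, and so $h_*=\min H(\Sigma_\rho)$. Letting $\rho\to\infty$ and using Lemma \ref{barrier}, we conclude that $A^{3/2}\leq2E(4\pi)^{3/2}$.
\end{proof}

\section{Area and angular momentum of stable spheres}\label{local}

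Let $\Sigma$ be as in Theorem \ref{aj}, and denote its connection by $\nabla$. Let $W$ be the tangent vector field dual to $k(\nu,\cdot)$. The stability operator of \cite{AMS} is
$$\mathcal L\varphi=-\Delta\varphi+2\langle W,\nabla\varphi\rangle+(Q+\dv\, W-|W|^2)\varphi,$$
and the dominant energy condition with cosmological constant $-3$ gives $Q\leq K+3$. Stability means that the principal eigenfunction $\varphi>0$ satisfies $\mathcal L\varphi\geq0$. This eigenfunction is unique up to scale, so it is invariant.

\begin{proof}[Proof of Theorem \ref{aj}]
We first recall the inequality of \cite{JRD}. With $Y=W-\nabla\log\varphi$ we have
$$0\leq\frac{\mathcal L\varphi}{\varphi}=\dv\, Y-|Y|^2+Q.$$
Set $X=|\eta|^2$ and $j=k(\eta,\nu)=\langle Y,\eta\rangle$. Let $\psi$ be an invariant function, so that $\nabla\psi$ is orthogonal to $\eta$. Multiply by $\psi^2$, integrate, and complete the square in the part of $Y$ orthogonal to $\eta$. This gives
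\begin{equation}\label{stab}
\int_\Sigma\big(|\nabla\psi|^2+(K+3)\psi^2\big)d\mu\geq\int_\Sigma\frac{j^2}{X}\,\psi^2\,d\mu.
\end{equation}

We now use area as a coordinate, which makes the left-hand side linear in $X$. The metric of $\Sigma$ can be written as
$$\frac{s^2}{X}\,dx^2+X\,d\phi^2,\qquad-1\leq x\leq1,$$
with $X(\pm1)=0$ and $X'(\pm1)=\mp2s$. Then
$$d\mu=s\,dx\,d\phi,\qquad K=-\frac{X''}{2s^2},\qquad J_\Sigma=\frac s4\int_{-1}^1j\,dx.$$
Take $\psi^2=1+t^2x^2$ with $t>0$. Integrating by parts twice,
$$\int_\Sigma\big(|\nabla\psi|^2+K\psi^2\big)d\mu=4\pi(1+t^2)-\frac{2\pi}{s}\int_{-1}^1\frac{t^2X}{\psi^2}\,dx.$$
Also $3\int_\Sigma\psi^2\,d\mu=4\pi s(3+t^2)$. Thus \eqref{stab} becomes
\begin{align*}
(1+3s)+t^2(1+s)&\geq\frac12\int_{-1}^1\left(\frac{t^2X}{s\psi^2}+\frac{s\psi^2j^2}{X}\right)dx\\
&\geq t\int_{-1}^1|j|\,dx\geq\frac{4t|J_\Sigma|}{s}.
\end{align*}
The choice $t^2=(1+3s)/(1+s)$ gives the inequality.

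Equality in the theorem says that the derivative in $s$ of the right-hand side of \eqref{kerr} vanishes. By \cite{CCK}, this is the condition that the Kerr--Anti--de Sitter black hole have zero surface gravity.
\end{proof}

\end{document}
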